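\documentclass[runningheads,envcountsame,orivec]{llncs}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pro}{Pro}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\Sp}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathsf H}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\A}{\mathbb A}
\newcommand{\cover}{\twoheadrightarrow}

\begin{document}
\title{The Classification Problem for Higher Realizability Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
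Maruyama attaches an elementary $\infty$-topos to a realizability topos, a nucleus and a bounded context, and finds countably many inequivalent ones whose zero-types form Hyland's effective topos. We extend the construction to arbitrary pro-objects as contexts and prove its converse. A bounded exact locally cartesian closed $\infty$-category arises from its zero-types in this way precisely when each of its families is locally covered by the pullback of a map of zero-types. The zero-types and one simply connected pro-object are then a complete invariant. Over the effective topos the criterion is an internal axiom: every type is merely a subquotient of an ordinal. Together with projectivity of the terminal object, this axiom determines the effective $\infty$-topos uniquely. The axiom cannot be omitted. For every $n$ we construct continuum many elementary $\infty$-toposes, with pairwise different internal theories, which have the same $n$-types as the effective $\infty$-topos and no cohomology in positive degrees. The same holds for function and modified realizability.
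\keywords{Realizability $\infty$-topos \and Higher exact completion \and Pro-object \and Univalent universe \and Recognition theorem \and Countable choice}
\end{abstract}

\section{Introduction}

Suppose that the zero-types of a higher topos form a given realizability topos. What freedom is left for the other types? Write $\HH(\T)$ for the higher exact completion of an ordinary exact category $\T$~\cite{Stefanich}. The main theorem of Maruyama~\cite[\S5]{M} starts from an admissible category of assemblies $\C$, a nucleus $j$ on the topos it presents, and an object $B$ of $\HH(\T_j)$, where $\T_j$ is the topos of $j$-sheaves. It shows that
\begin{equation}\label{eq:source}
 \mathfrak R(\C,j;B)\simeq\HH(\T_j)_{/B}
\end{equation}
is a bounded exact elementary $\infty$-topos. We call such a category a \emph{model}, and its category of zero-types its \emph{core}. Effective, function, modified and Krivine realizability are all instances. By varying $B$, Maruyama obtains countably many inequivalent models whose core is the effective topos $\Eff$, and tells them apart by cohomology~\cite[\S8]{M}.

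Three questions remain. Which models does the construction reach? When are two of its outputs equivalent? If the core does not single out the effective $\infty$-topos, what does? We answer all three.

\paragraph{Pro-contexts.}
We first allow $B$ to be any pro-object. The slice, now a filtered colimit of slices, is still a model (Theorem~\ref{thm:construction}). It is the completion of a regular $(d+1,1)$-category exactly when $B$ can be presented by $(d+1)$-types (Proposition~\ref{prop:dimension}). Hence the bound on source dimension in the main theorem of~\cite{M} is optimal for every context, and some pro-contexts give models that are not of the form~\eqref{eq:source}.

\paragraph{The converse.}
Say that a category has \emph{local atlases} if every family, after a cover of its base, is covered by the pullback of a map between zero-types. For every bounded exact locally cartesian closed $\E$ with core $\T$, we prove
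\[
 \E\text{ has local atlases}
 \quad\Longleftrightarrow\quad
 \E\simeq\HH(\T)_{/B}\text{ for a simply connected pro-object }B .
\]
The pair $(\T,B)$ is a complete invariant of $\E$ (Theorem~\ref{thm:recognition}). Nothing is assumed about $\T$: it need not satisfy any choice principle or have enough projectives. The theorem therefore applies to all four kinds of realizability.

\paragraph{Effective realizability.}
A model with core $\Eff$ has local atlases exactly when every type in it is merely a subquotient of an ordinal. Such models correspond bijectively to simply connected pro-objects of $\HH(\Eff)$. The only one with a projective terminal object is $\HH(\Eff)$ itself (Theorem~\ref{thm:effective}).

\paragraph{Models outside the construction.}
Each example of~\cite[\S8]{M} turns back into $\HH(\Eff)$ after slicing over an inhabited object. These examples thus leave open whether the core determines the internal theory of a model. It does not. For each $n\geq0$ and each set $\Sigma$ of primes we construct a model $\E_\Sigma$ with the same $n$-types as $\HH(\Eff)$ in which
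\[
 K(C_p,n+3)^N\text{ is connected}
 \quad\Longleftrightarrow\quad p\notin\Sigma .
\]
Here $C_p$ is the cyclic group of order $p$ and $N$ is the natural-number object. This gives $2^{\aleph_0}$ theories, the largest number possible in a countable language. Every $\E_\Sigma$ has a projective terminal object, so its cohomology vanishes in positive degrees (Theorem~\ref{thm:theories}). In a related model, countable choice for families of sets fails, although it holds in the core (Proposition~\ref{prop:choice}).

\subsection{Relation with prior work}

The effective $\infty$-topos is due to Anel, Awodey and Barton~\cite{AAB}, and is identified with $\HH(\Eff)$ in~\cite{M}. We take the existence of the models $\HH(\T_j)$ from~\cite{M} and the theory of exact completion from Stefanich~\cite{Stefanich}.

The closest precedent for the recognition theorem is due to Uemura~\cite[Proposition~5.10]{Uemura}. He characterizes the \'etale morphisms of Grothendieck $\infty$-toposes as those whose inverse image preserves dependent products and supplies enough univalent families. The implication (2)$\Rightarrow$(3) of Theorem~\ref{thm:recognition} is an elementary counterpart, in which pro-objects replace objects. Our main task is to derive (2) from local atlases. The induction on identity families in that argument follows higher tripos theory~\cite{Tripos}, and univalent completion goes back to van den Berg and Moerdijk~\cite{BM}. The pro-object $B$ is a relative form of the shape of an $\infty$-topos~\cite[\S7.1.6]{HTT}.

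Freyd used filtered colimits of slices to adjoin points to an ordinary topos~\cite{Freyd}. Rasekh's filter quotients of elementary $\infty$-toposes are the case of subterminal contexts~\cite{Rasekh}. The construction in Section~\ref{sec:amalgams} is modelled on toposes of coalgebras for left exact comonads~\cite[A4.2]{Elephant}. Detecting failures of choice by cohomology is an idea of Blass~\cite{Blass}; work of Swan on its use in realizability is discussed in~\cite[\S1.1]{M}. The group without nonzero global elements in Proposition~\ref{prop:choice} comes from~\cite[\S8.3]{M}.

\subsection{Organization of the paper}

Section~\ref{sec:cores} fixes conventions and states the results we use. Section~\ref{sec:pro} constructs slices over pro-objects, and Section~\ref{sec:recognition} characterizes them. Section~\ref{sec:ordinals} specializes the characterization to effective and function realizability. Section~\ref{sec:amalgams} constructs further models, whose theories are compared in Section~\ref{sec:theories}.

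\section{Bounded exact categories and their cores}\label{sec:cores}

\subsection{Size and elementary conventions}

As in~\cite[\S2]{M}, the metatheory has choice and an increasing sequence of inaccessible cardinals. A set or space is \emph{admitted} if it is small for one of them. Realizability toposes are built from admitted sets. Our categories are small in a further universe, in which we form sheaves and pro-objects.

A \emph{family} is a map regarded as an object over its codomain. A \emph{cover} is an effective epimorphism, and an \emph{atlas} is a cover by a zero-type. An object is \emph{inhabited} if it covers $1$, and \emph{projective} if mapping out of it preserves covers. An $\infty$-category is \emph{exact} if it has finite limits and its groupoid objects have effective quotients stable under pullback. It is \emph{bounded} if each object is truncated. A \emph{regular} functor preserves finite limits and covers. Between exact categories it also preserves groupoid quotients, truncations and Eilenberg--MacLane objects.

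A family over $U$ in $\E$ is \emph{univalent} if the map it defines from $U$ to the presheaf $X\mapsto(\E_{/X})^\simeq$ is monic. When $\E$ is locally cartesian closed, this says that the diagonal of $U$ is the object of fibrewise equivalences~\cite{GK}. A functor preserving finite limits and dependent products therefore preserves univalence.

\begin{definition}[Model]
A model is a bounded exact locally cartesian closed $\infty$-category with disjoint finite coproducts, a classifier of all monos, and a directed system of \emph{levels} containing every map. Each level is the class of pullbacks of a univalent family. It contains the monos and is closed under composition, diagonals, and dependent products of composable members.
\end{definition}

By~\cite[\S5]{M}, $\HH(\T)$ is a model when $\T$ is $\Eff=\RT(\mathcal K_1)$, the function realizability topos $\RT(\mathcal K_2)$, the modified realizability topos $\Mod$, or a Krivine realizability topos.

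\subsection{The comparison with the completed core}

We use the following facts from~\cite{Stefanich}; see also~\cite[\S\S2--4,\,7]{M}.
\begin{enumerate}
\item[(E1)] An exact $\F$ is a full subcategory of the $\infty$-topos $\Sh(\F)$ of regular sheaves, closed under finite limits, groupoid quotients and relative truncations. The presheaf $X\mapsto(\F_{/X})^\simeq$ is a sheaf.
\item[(E2)] For regular $\C$ and exact $\E$, restriction is an equivalence between the $\infty$-categories of regular functors $\Ex_\infty\C\to\E$ and $\C\to\E$. For an ordinary exact $\T$, the core of $\HH(\T)=\Ex_\infty\T$ is $\T$.
\item[(E3)] For $d\geq0$, an exact category is the completion of a regular $(d+1,1)$-category if and only if it is bounded and each object is covered by a $d$-type. It is then the completion of its $d$-types.
\end{enumerate}
In an $\infty$-topos, the classifiers of $n$-truncated families are $(n+1)$-types. This gives a fourth standard fact.
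\begin{enumerate}
\item[(E4)] For $n\geq-1$, pullback along an $(n+1)$-connected map is an equivalence on $n$-truncated families.
\end{enumerate}
The inverse is given by relative $n$-truncation, so (E4) holds in every exact category by (E1).

Let $\E$ be exact, with core $\T$. By (E2), the inclusion of $\T$ extends uniquely to a regular \emph{comparison functor} $f:\HH(\T)\to\E$. We do not distinguish a zero-type from its image under $f$.

\begin{lemma}[Subobjects and points of one-types]\label{lem:comparison}
The functor $f$ reflects covers. If $X$ is a one-type, every point $c:1\to fX$ is the image of a point of $X$.
\end{lemma}

\begin{proof}
By (E4), $\Sub(Y)\cong\Sub(\tau_{\leq0}Y)$ for every $Y$, and the right side is computed in the core. Thus $f$ is bijective on subobjects. It preserves images, so it reflects covers.

Choose an atlas $P\cover X$, and let $S$ be the fibre of $P\to fX$ over $c$. It is an inhabited zero-type. The map from the \v Cech nerve of $S\to1$ to that of $P\to fX$ lies in $\T$. Taking quotients in $\HH(\T)$ gives a point of $X$, which $f$ sends to $c$.\qed
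\end{proof}

\section{Models over pro-contexts}\label{sec:pro}

Slicing over an object adjoins a point of it. Slicing over a cofiltered diagram adjoins a compatible system of points.

\subsection{The construction and its universal property}

A \emph{pro-context} in a finitely complete $\F$ is an object $B$ of $\Pro(\F)$, presented by a cofiltered diagram $(B_i)$. Define
\[
 \F_{/B}=\operatorname*{colim}_i\F_{/B_i},\qquad p^*:\F\longrightarrow\F_{/B},
\]
using the pullback functors. We call the slices $\F_{/B_i}$ the \emph{stages}. For $B\to C$ and a family $Y\to C$ in $\F$, write $B\times_CY$ for the resulting object of $\F_{/B}$. Every object has this form. Every map comes from a map $Y\to X$ over some $C$, and is then a pullback of $p^*Y\to p^*X$.

A left exact functor $g:\F\to\E$ has a \emph{shape} $B_g\in\Pro(\F)$, defined by
\[
 \Map(B_g,X)=\Map_\E(1,gX).
\]
It is presented by the cofiltered category of pairs $(C,\,c:1\to gC)$. The left exact extensions of $g$ to an ordinary slice $\F_{/C}$ form the space $\Map_\E(1,gC)$~\cite[Proposition~3.25]{NU}. Passing to the limit gives
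\begin{equation}\label{eq:universal}
 \{\text{left exact extensions of }g\text{ to }\F_{/B}\}\simeq\Map_{\Pro(\F)}(B_g,B).
\end{equation}
So $\F_{/B}$ is independent of the presentation of $B$. The shape of $p^*$ is $B$. Hence $B\mapsto\F_{/B}$ is a fully faithful contravariant functor to finitely complete categories under $\F$.

Call $B$ \emph{$n$-connected} if it has a presentation by $n$-connected objects, and \emph{simply connected} if it is $1$-connected. For this it is necessary and sufficient that each map $B\to C$ with $C\in\F$ factor through an $n$-connected object. Indeed, the maps to such objects are then coinitial in the cofiltered category of all maps from $B$ to objects of $\F$. The same observation applies to presentations by $n$-types.

\begin{theorem}[Construction over a pro-context]\label{thm:construction}
Let $B$ be a pro-context in a bounded exact $\F$.
\begin{enumerate}
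\item The category $\F_{/B}$ is bounded and exact. The functors from the stages are regular, and every cover comes from a cover at some stage.
\item If $\F$ is locally cartesian closed, so is $\F_{/B}$, and $p^*$ preserves dependent products. If $\F$ is a model, so is $\F_{/B}$, with the images of the universes of $\F$ as its universes.
\item If $B$ is $(n+1)$-connected, $p^*$ is an equivalence on $n$-types.
\end{enumerate}
\end{theorem}

\begin{proof}
Mapping spaces in $\F_{/B}$ are filtered colimits of those at the stages. A finite diagram comes from a stage, and a map invertible in the colimit is invertible at some stage. The transition functors preserve finite limits. Under the hypotheses of (2) they also preserve dependent products and, for models, finite coproducts and the subobject classifier. All of these are therefore computed at a stage. So is the property of being $n$-truncated. This proves boundedness, and (3) follows from (E4).

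\emph{Quotients.} Let $X_\bullet$ be a groupoid at a stage, and let $Y$ be an $n$-truncated object there. The spaces of maps into $Y$ at all later stages are $n$-truncated. Totalization of $n$-truncated spaces is a finite limit, so it commutes with filtered colimits. Hence the quotient of $X_\bullet$ remains a quotient in $\F_{/B}$. It is effective and stable under pullback, since this holds at the stages.

It remains to lift an arbitrary groupoid $X_\bullet$ of $\F_{/B}$ to a stage. Choose $n\geq0$ with $X_0$ and $X_1$ both $n$-truncated. Mapping any object into $X_\bullet$ gives the \v Cech nerve of a map to an $(n+1)$-truncated space $Q$. Its matching map in degree $k\geq1$ is a pullback of $Q\to Q^{\partial\Delta^k}$, which is invertible for $k\geq n+3$. Thus $X_\bullet$ is $m$-coskeletal for $m=n+2$.

The nerve of $\Delta_{\leq m}$ has finitely many simplices in each dimension, and diagrams of $n$-types depend only on a finite-dimensional skeleton of their index. So $X_{\leq m}$ lifts to a stage. Take its coskeleton there. This is formed by finite limits, so its image is $X_\bullet$. A simplicial object is a groupoid when all its horn maps in degrees $k\geq2$ are invertible~\cite[\S6.1.2]{HTT}. For $k\geq m+2$ this is automatic, because the horn contains the $m$-skeleton of $\Delta^k$. The finitely many remaining conditions hold at a later stage. This proves exactness. The image inclusion of a cover is invertible at some stage, which completes (1).

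\emph{Universes.} If $u$ is univalent, so is $p^*u$. Its pullbacks are the maps that are pullbacks of $u$ at some stage. Each closure condition involves finitely many maps and can be checked at a common stage. The resulting levels are directed and contain every map.\qed
\end{proof}

\subsection{The exact source dimension}

\begin{proposition}[Source dimension of an arbitrary context]\label{prop:dimension}
Let $\F=\HH(\T)$ and $d\geq0$. Then $\F_{/B}$ is the completion of a regular $(d+1,1)$-category if and only if $B$ has a presentation by $(d+1)$-types.
\end{proposition}

\begin{proof}
We use (E3). If $C$ is a $(d+1)$-type and $P\cover Y\to C$ is an atlas, then $P\to C$ is $d$-truncated. So $B\times_CP$ is a $d$-type covering $B\times_CY$. This proves sufficiency.

Conversely, take $B\to C$ with $C$ an $m$-type and $m\geq d+2$. Choose an atlas $P\cover C$, and cover $B\times_CP$ by a $d$-type. At some stage this gives a factorization $B\to C'\to C$ and a $d$-truncated cover $Y\cover C'$ such that $Y\to C$ factors through $P$. The map $Y\to C'$ is an isomorphism on the homotopy sheaves $\pi_m$. Hence $C'\to C$ is zero on $\pi_m$.

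Factor this map as an $(m-1)$-connected map $C'\to C''$ followed by an $(m-1)$-truncated map $C''\to C$. The first is a cover and is surjective on $\pi_m$. The second is injective on $\pi_k$ for $k\geq m$. So the bounded object $C''$ is an $(m-1)$-type. Repeating the argument factors $B\to C$ through a $(d+1)$-type.\qed
\end{proof}

For an object $B$ of exact height $s$, the least $d$ is therefore $\max\{0,s-1\}$. This is the upper bound of~\cite[\S5]{M}, shown in~\cite[\S7]{M} to be attained for pointed $B$ whose loop object has exact height $s-1$.

Now let $\T$ be a nondegenerate topos and put $B_i=\prod_{k=2}^iK(C_2,k)$. Each projection $B\to K(C_2,k)$ has a section, so it does not factor through a $(k-1)$-type. No $d$ suffices, and $\F_{/B}$ is not equivalent to any of the models~\eqref{eq:source}.

\section{Recognizing a model from its core and its shape}\label{sec:recognition}

In a slice over a higher context, an object need not have an atlas. The following weaker property survives slicing, and it turns out to be the only constraint.

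\begin{definition}[Local atlases]
An exact category has \emph{local atlases} if for every family $W\to Z$ there are a cover $Z'\cover Z$, a map of zero-types $S\to I$, a map $Z'\to I$, and a cover
\[
 Z'\times_IS\cover Z'\times_ZW\qquad\text{over }Z'.
\]
\end{definition}

In the next two lemmas $\E$ is bounded, exact and locally cartesian closed, and has local atlases. Its core is $\T$, and $f:\F=\HH(\T)\to\E$ is the comparison functor.

\subsection{Dependent products and induced families}

\begin{lemma}[Descent of dependent products]\label{lem:products}
The category $\F$ is locally cartesian closed, and $f$ preserves dependent products.
\end{lemma}

\begin{proof}
For $Y\to X\to C$ in $\F$, let $\Pi\to C$ be the dependent product in $\Sh(\F)$. Let $Z=\Pi_{fX/fC}\,fY$ be the dependent product in $\E$. We prove that $\Pi$ lies in $\F$ and that $f\Pi\to Z$ is invertible. We induct on the height $n$ of $Y\to X$, for all $X$ and $C$ at once. The case $n=-2$ is trivial, so let $n\geq-1$.

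\emph{Reduction to one covering section.} A map $D\to\Pi$ with $D\in\F$ is a section of $Y$ over $D\times_CX$, and so induces $fD\to Z$. For two such maps, $D\times_\Pi D'$ is a dependent product of the family of paths between the two sections. That family is $(n-1)$-truncated. By induction,
\begin{equation}\label{eq:kernel}
 D\times_\Pi D'\in\F,\qquad f(D\times_\Pi D')\simeq fD\times_ZfD'.
\end{equation}
Suppose that $fD\to Z$ is a cover for some $D\to\Pi$. By~\eqref{eq:kernel} and Lemma~\ref{lem:comparison}, each projection $D\times_\Pi D'\to D'$ is a cover. Hence $D\to\Pi$ is a cover of sheaves. Its \v Cech nerve lies in $\F$, so $\Pi\in\F$. The functor $f$ sends this nerve to that of $fD\cover Z$, so $f\Pi\simeq Z$. It remains to find $D$.

\emph{Restricting the universal section to an atlas.} Choose atlases $I_0\cover C$ and $P\cover I_0\times_CY$, and put $Z_0=Z\times_{fC}I_0$. Let
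\[
 t:Z_0\times_{fC}fX\longrightarrow Z_0\times_{fC}fY
\]
be the universal section. Its codomain is covered by $Z_0\times_{I_0}P$. Pull this cover back along $t$ to obtain $W\cover Z_0\times_{fC}fX$. A local atlas for $W\to Z_0$ gives a cover $Z_1\cover Z_0$, a map $S\to I$ in $\T$, and a cover $Z_1\times_IS\cover Z_1\times_{Z_0}W$.

The composite $Z_1\times_IS\to W\to P$ is classified by a map from $Z_1$ to the exponential $\sum_{(i_0,i):I_0\times I}(S_i\to P_{i_0})$ in $\E$. This exponential is a zero-type. Let $C'\in\T$ be the image of $Z_1$ in it, and regard $C'$ as lying over $C$ through $I_0$. Put $S'=C'\times_IS$, $X'=C'\times_CX$ and $Y'=C'\times_CY$. Evaluation $S'\to P$ is a map in $\T$. It therefore defines maps in $\F$,
\[
 \sigma:S'\to Y',\qquad q:S'\xrightarrow{\ \sigma\ }Y'\to X'.
\]
After pullback along $Z_1\cover C'$, the map $f\sigma$ factors through the section $t$, and $fq$ becomes the composite of the two covers constructed above. Thus $fq$ is a cover, and so is $q$.

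\emph{Extending from the atlas.} Form the family over $X'$ with fibres
\[
 (Y_\sigma)_x=\sum_{y:Y'_x}\ \prod_{s:S'_x}(y=\sigma s).
\]
The product is taken of an $(n-1)$-truncated family. By induction $Y_\sigma$ exists in $\F$, and $f$ preserves its construction. The map $Y_\sigma\to X'$ is itself $(n-1)$-truncated. This can be checked after the cover $q$, where we have a point $s_0:S'_x$. Contracting the pair consisting of $y$ and its path to $\sigma s_0$ identifies the fibre with
\[
 \sum_{h:\prod_s(\sigma s_0=\sigma s)}\bigl(h(s_0)=\mathrm{refl}\bigr),
\]
which is an $(n-1)$-type.

By induction again, $D=\Pi_{X'/C'}Y_\sigma$ exists in $\F$ and is preserved by $f$. Forgetting the paths gives $D\to\Pi$. The section $t$ and the factorization of $f\sigma$ through it define a section of $fY_\sigma$ with parameter $Z_1$. Hence the cover $Z_1\cover Z$ factors through $fD\to Z$, which is therefore a cover.\qed
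\end{proof}

Call a family in $\E$ \emph{induced} if it is a pullback of $fY\to fC$ for some family $Y\to C$ in $\F$. For $Z\in\E$, let $B_Z$ be the shape of the functor $X\mapsto Z\times fX$ from $\F$ to $\E_{/Z}$. Thus $\Map(B_Z,X)=\Map_\E(Z,fX)$. By~\eqref{eq:universal} there is a left exact functor
\[
 \Phi_Z:\F_{/B_Z}\longrightarrow\E_{/Z},\qquad B_Z\times_CY\longmapsto Z\times_{fC}fY .
\]
Its essential image consists of the induced families over $Z$. It is regular by Theorem~\ref{thm:construction}(1).

\begin{lemma}[Every family is induced]\label{lem:induced}
Each $\Phi_Z$ is an equivalence.
\end{lemma}

\begin{proof}
\emph{Full faithfulness.} Let $Y,Y'$ lie over $C$, let $H\to C$ be their exponential, and fix $c:Z\to fC$. The maps $B_Z\times_CY\to B_Z\times_CY'$ form the fibre of $\Map(B_Z,H)\to\Map(B_Z,C)$ over $c$. This is the space of lifts of $c$ to $fH$. By Lemma~\ref{lem:products}, it is the space of maps $c^*fY\to c^*fY'$ over $Z$. Since $\F_{/B_Z}$ is exact, the induced families over $Z$ are now closed under finite limits and groupoid quotients.

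\emph{Composition.} Let $W=Z\times_{fC}fY$ and $V=W\times_{fC'}fY'$. Put $C''=\Pi_{Y/C}(Y\times C')$. By Lemma~\ref{lem:products}, the map $W\to fC'$ corresponds to a lift $Z\to fC''$. Pull $Y'$ back along the evaluation $C''\times_CY\to C'$. The resulting family over $C''$ induces $V\to Z$.

\emph{Locality.} A family $Y\to C$ defines a map from $C$ to the sheaf of families on $\F$. Its kernel pair is the object of fibrewise equivalences, which lies in $\F$ by local cartesian closure. So its image $U$ lies in $\F$. It carries a univalent family $u$, of which $Y$ is a pullback. The family $fu$ is univalent, so $fU$ is a subsheaf of the sheaf of families on $\E$. Consequently a family that becomes induced after a cover of its base is induced.

\emph{Induction on height.} Equivalences are induced. Let $W\to Z$ be $n$-truncated, with $n\geq-1$. By locality and the existence of local atlases, we may assume that there is a cover $S\cover W$ with $S\to Z$ induced. The map $S\times_WS\to S\times_ZS$ is $(n-1)$-truncated, hence induced. By composition, $S\times_WS\to Z$ is induced. So are the other terms of the \v Cech nerve of $S\cover W$, and therefore so is its quotient $W$.\qed
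\end{proof}

\subsection{The classification}

\begin{theorem}[Recognition and complete invariants]\label{thm:recognition}
Let $\E$ be a bounded exact locally cartesian closed $\infty$-category, with core $\T$ and comparison functor $f$. The following are equivalent.
\begin{enumerate}
\item $\E$ has local atlases.
\item $\HH(\T)$ is locally cartesian closed, $f$ preserves dependent products, and every family in $\E$ is induced.
\item $f$ extends to an equivalence $\HH(\T)_{/B}\simeq\E$ for a simply connected pro-context $B$.
\item $\E\simeq\HH(\T')_{/B'}$ for some ordinary exact $\T'$ and some pro-context $B'$.
\end{enumerate}
In (3), $B$ is necessarily the shape of $f$. For simply connected $B$ and $B'$, the space of equivalences $\HH(\T)_{/B}\simeq\HH(\T')_{/B'}$ is the space of pairs
\[
 \bigl(e:\T\simeq\T',\quad B'\simeq\HH(e)B\bigr).
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:products} and~\ref{lem:induced} give (1)$\Rightarrow$(2).

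Assume (2). The first paragraph of the proof of Lemma~\ref{lem:induced} shows that $\Phi_1:\HH(\T)_{/B_f}\to\E$ is fully faithful, and it is essentially surjective by hypothesis. Take $c:1\to fC$. By Lemma~\ref{lem:comparison}, its image in $f\tau_{\leq1}C$ comes from a point of $\tau_{\leq1}C$. The fibre $C'$ of $C\to\tau_{\leq1}C$ at that point is simply connected, and $c$ lifts to $fC'$. So $B_f$ is simply connected. This proves (3), and (3) implies (4).

Assume (4). A family $W\to Z$ is a pullback of some $p^*Y\to p^*X$. Choose atlases $I\cover X$ and $S\cover I\times_XY$ in $\HH(\T')$. Then $p^*S\to p^*I$ and $Z'=Z\times_{p^*X}p^*I$ form a local atlas. This proves (1).

The shape of $p^*$ is $B$, which identifies $B$ in (3). Finally, Theorem~\ref{thm:construction}(3) shows that the two categories in the last assertion have cores $\T$ and $\T'$. By (E2), the equivalences restricting to a given $e$ are the equivalences extending $p^*\HH(e)$. By~\eqref{eq:universal}, they correspond to equivalences $B'\simeq\HH(e)B$.\qed
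\end{proof}

\begin{remark}[Arbitrary localizations]
Local atlases pass to slices, by pullback, and to left exact reflective subcategories, by reflection. The other hypotheses on $\E$ do too. Any finite sequence of these operations on a model~\eqref{eq:source} thus has the normal form (3) over its own core. The topologies need not be pulled back from the unsliced category, as they are in~\cite[\S4.4]{M}.
\end{remark}

\begin{theorem}[Recognition of bounded and trivial contexts]\label{thm:projective}
Let $\E=\HH(\T)_{/B}$ with $B$ simply connected.
\begin{enumerate}
\item If $\E$ has an inhabited projective object, then $B$ is an object of $\HH(\T)$. The converse holds if $\T$ has enough projectives.
\item The terminal object of $\E$ is projective if and only if $B\simeq1$ and $1$ is projective in $\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\F=\HH(\T)$ and $f=p^*$. A projective of $\T$ is projective in $\F$, because any cover of it can be refined by an atlas. A projective $P$ covering an object $B$ is thus an inhabited projective of $\F_{/B}$. This proves the converse in (1) and the sufficiency in (2).

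Let $Z$ be projective in $\E$. Then $P=\tau_{\leq0}Z$ is projective in $\T$. The map $Z\to P$ induces a transformation of regular functors $\Map_\F(P,-)\to\Map_\E(Z,f-)$. It is invertible on $\T$, hence everywhere by (E2). So $B_Z\simeq P$. If $Z=1$, then $P=1$ and $B\simeq1$. This proves (2).

Suppose that $Z=B\times_CY$ is projective and inhabited. The functor $W\mapsto B_W$ sends the object $B\times_CY$ of $\E$ to the corresponding pullback in $\Pro(\F)$. It therefore preserves pullbacks. It sends the \v Cech nerve of $Z\to1$ to a groupoid with terms $P\times_CY\times_C\dots\times_CY$, which lie in $\F$. Let $B'\in\F$ be its quotient. Naturally in $X\in\F$,
\[
 \Map_\F(B',X)\simeq\lim_{[k]\in\Delta}\Map_\E(Z^{k+1},fX)\simeq\Map_\E(1,fX).
\]
Hence $B\simeq B'$.\qed
\end{proof}

\section{Ordinals and uniqueness in effective and function realizability}\label{sec:ordinals}

The definition of local atlases refers to zero-types in the empty context. Over a realizability core we can replace it by an axiom of type theory.

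An \emph{ordinal} over $Z$ is a zero-truncated family over $Z$ with a relation that is internally transitive, extensional and well founded~\cite[\S10.3]{HoTT}. A model satisfies the \emph{ordinal axiom} if every type is merely a subquotient of an ordinal. Explicitly, for each $W\to Z$ there are a cover $Z'\cover Z$ and an ordinal over $Z'$ with a subobject that covers $Z'\times_ZW$ over $Z'$.

In this section $\T$ is $\Eff$ or $\RT(\mathcal K_2)$. Write $\Gamma$ for its global sections functor and $\nabla$ for the right adjoint, which forms codiscrete assemblies.

\begin{lemma}[The ordinal axiom]\label{lem:ordinals}
A model with core $\T$ has local atlases if and only if it satisfies the ordinal axiom.
\end{lemma}

\begin{proof}
Fix a level, and let $I$ be the type of ordinals at that level equipped with a subset. By univalence, its paths are isomorphisms. These are unique by well-founded induction, so $I$ is a zero-type~\cite[Theorem~10.3.10]{HoTT}. The universal subset $S\to I$ is then a map of zero-types, and every subobject of an ordinal at this level is a pullback of it. So the ordinal axiom gives local atlases.

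For the converse we first show that $\nabla$ sends a well-ordered set $(X,<)$ to an ordinal of $\T$. Transitivity and extensionality hold on carriers, and their conclusions have trivial realizers. Well-foundedness is the usual application of the recursion theorem, as for set induction in~\cite{McCarty}. Let $(\varphi_x)_{x\in X}$ be sets of realizers, and let $e$ realize the inductive premise. This means that $e\,g\in\varphi_x$ whenever $g\,a\in\varphi_y$ for all realizers $a$ and all $y<x$. Choose $g$, uniformly in $e$, so that $g\,a\simeq e\,g$ for all $a$. External induction on $x$ gives $e\,g\in\varphi_x$ for every $x$. So $e\mapsto e\,g$ realizes induction, uniformly in $\varphi$.

Now take a local atlas, given by $S\to I$ and $Z'\to I$. Cover $S$ by an assembly $P$ and well-order its carrier $X$. The map $P\to\nabla X$ is monic, so $Z'\times_IP$ is a subobject of $Z'\times\nabla X$. The latter is an ordinal over $Z'$, because pullback preserves finite limits, dependent products and the subobject classifier.\qed
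\end{proof}

\begin{theorem}[Classification and uniqueness]\label{thm:effective}
The assignment $B\mapsto\HH(\T)_{/B}$ is an equivalence between the space of simply connected pro-objects of $\HH(\T)$ and the space of $\infty$-categories that are models, satisfy the ordinal axiom, and have core equivalent to $\T$. Objects of $\HH(\T)$ correspond to the models with an inhabited projective. The only such model with a projective terminal object is $\HH(\T)$.
\end{theorem}

\begin{proof}
The topos $\T$ is the exact completion of its partitioned assemblies. These are projective and include $1$~\cite{RR}. By Lemma~\ref{lem:ordinals} and Theorems~\ref{thm:construction}, \ref{thm:recognition} and~\ref{thm:projective}, it remains to show that the space of self-equivalences of $\T$ is contractible.

Let $e$ be a self-equivalence. It commutes with $\Gamma$, hence with $\nabla$ and the unit. Let $\A$ be the assembly in which each realizer names itself. This is $N$ in $\Eff$ and $N^N$ in $\RT(\mathcal K_2)$. So $e$ preserves $\A$ and fixes its global points. A partitioned assembly with naming function $\nu$ is the pullback of $\A\to\nabla\Gamma\A$ along $\nabla\nu$. Thus $e$ preserves each partitioned assembly, by an isomorphism that is the identity on carriers. These isomorphisms are natural, since $\Gamma$ is faithful on assemblies. They extend to the exact completion, giving $e\cong\mathrm{id}$. An automorphism of the identity functor fixes all global points. It is therefore trivial on assemblies and on their quotients.\qed
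\end{proof}

In particular, two slices of $\HH(\Eff)$ over simply connected objects are equivalent exactly when the objects are. In~\cite[\S8]{M} this is established for a countable family of Eilenberg--MacLane objects.

\section{Models with an action on global points}\label{sec:amalgams}

An object of a slice over a pointed connected context is an object with an action of the loop group. We now let a group act on the global points of an object only. Such an action need not be tracked by a realizer.

From here on $\T$ is $\Eff$, $\RT(\mathcal K_2)$ or $\Mod$, and $\F=\HH(\T)$. Let $\Sp$ be the category of bounded admitted spaces.

\subsection{Global points and universe levels}

We recall the levels $\M_{\kappa,n}$ of~\cite[Appendix~A]{M}, where $\kappa$ is one of the chosen inaccessibles. The class $\M_{\kappa,-1}$ consists of the monos. For $n\geq0$, an $n$-truncated map $Y\to X$ lies in $\M_{\kappa,n}$ if two conditions hold. Its diagonal lies in $\M_{\kappa,n-1}$. For each map $P\to X$ from a partitioned assembly, $Y\times_XP$ is covered by a partitioned assembly whose carrier fibres over $P$ have size less than $\kappa$.

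For $\Mod$, this definition is made in the completion of nested assemblies, which have an actual and a potential carrier. There $\F$ is the left exact reflective subcategory of objects with terminal potential part, and its levels are obtained by restriction~\cite[\S\S3,\,5]{M}.

Call a map of spaces \emph{$(\kappa,n)$-small} if its fibres are $\kappa$-small $n$-types.

\begin{lemma}[Global points]\label{lem:gamma}
The functor $\Gamma=\Map(1,-):\F\to\Sp$ is regular and has a fully faithful right adjoint $\nabla$. It sends $\M_{\kappa,n}$ to $(\kappa,n)$-small maps, and $\nabla$ sends these into $\M_{\kappa,n}$.
\end{lemma}

\begin{proof}
On assemblies, $\Gamma$ takes the carrier and its right adjoint forms the codiscrete assembly. In the nested case $\Gamma$ takes the actual carrier, and $\nabla I$ has actual carrier $I$, one potential point, and all numbers as names. Both functors are regular. By (E2) and (E3), the adjunction extends to the completions, with invertible counit. The left adjoint is still $\Map(1,-)$, which is regular because $1$ is projective. In the nested case the potential part of $\nabla M$ is terminal for sets $M$, hence for all $M$ by (E2). So the adjunction restricts to $\F$, where $\Gamma$ is regular as a left exact left adjoint.

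Both functors preserve monos and diagonals. By induction on $n$, only the size conditions need checking. For $\Gamma$, take $P=1$: each fibre of $\Gamma Y\to\Gamma X$ is covered by a set of size less than $\kappa$. For $\nabla$, let $M'\to M$ be small and take $P\to\nabla M$. Cover $\Gamma P\times_MM'$ by a set $E$ with fibres of size less than $\kappa$ over $\Gamma P$. Then $P\times_{\nabla\Gamma P}\nabla E$ is an assembly covering $P\times_{\nabla M}\nabla M'$, with small carrier fibres over $P$. Its partitioned cover by pairs of an element and a name has small fibres too.\qed
\end{proof}

\subsection{Dependent products and universes}

Let $J\in\Sp$ be simply connected, with basepoint $b:1\to J$. The fibre functor $b^*:\Sp_{/J}\to\Sp$ is regular and conservative. Its right adjoint $b_*$ satisfies $b^*b_*M\simeq M^{\Omega J}$, and the counit evaluates at the constant loop. Define
\[
 \F[J]=\F\times_{\Sp}\Sp_{/J}.
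\]
An object $X$ consists of $X_0\in\F$, $X_1\in\Sp_{/J}$, and an equivalence $\Gamma X_0\simeq b^*X_1$. The functor $\Gamma$ does not preserve dependent products, so these cannot be formed componentwise. The next lemma supplies the correction.

\begin{lemma}[Representing a cospan]\label{lem:cospan}
Let $A_0\in\F$ and $A_1\in\Sp_{/J}$, and take maps $\Gamma A_0\to M\leftarrow b^*A_1$ in $\Sp$. The presheaf
\[
 X\longmapsto\Map(X_0,A_0)\times_{\Map(\Gamma X_0,M)}\Map(X_1,A_1)
\]
on $\F[J]$ is represented by the object $R$ with
\begin{equation}\label{eq:R}
 R_1=A_1\times_{b_*M}b_*\Gamma A_0,\qquad
 R_0=A_0\times_{\nabla\Gamma A_0}\nabla b^*R_1 .
\end{equation}
Here $b^*R_1\to\Gamma A_0$ is the transpose of the second projection.
\end{lemma}

\begin{proof}
Since $\Gamma$ is left exact and $\Gamma\nabla\simeq\mathrm{id}$, we have $\Gamma R_0\simeq b^*R_1$. The two adjunctions give
\begin{align*}
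 \Map(X,R)&\simeq\Map(X_0,R_0)\times_{\Map(\Gamma X_0,b^*R_1)}\Map(X_1,R_1)\\
 &\simeq\Map(X_0,A_0)\times_{\Map(\Gamma X_0,\Gamma A_0)}\Map(X_1,R_1)\\
 &\simeq\Map(X_0,A_0)\times_{\Map(\Gamma X_0,M)}\Map(X_1,A_1),
\end{align*}
naturally in $X$.\qed
\end{proof}

\begin{theorem}[Actions on global points form a model]\label{thm:amalgam}
The category $\F[J]$ is a model. The projection $\F[J]\to\F$ is regular and conservative. If $J$ is $(n+1)$-connected, it is an equivalence on $n$-types. In particular the core of $\F[J]$ is $\T$.
\end{theorem}

\begin{proof}
Both $\Gamma$ and $b^*$ preserve finite limits, finite coproducts and groupoid quotients. These are therefore computed componentwise. So $\F[J]$ is bounded and exact, with disjoint finite coproducts, and the projection is regular. It is conservative because $b^*$ is. If $J$ is $(n+1)$-connected, then $b^*$ is an equivalence on $n$-types by (E4), and so is its pullback along $\Gamma$.

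\emph{Dependent products.} Take $Y\to X\to Z$. Let $A_0$, $M$ and $A_1$ be the dependent products of its images in $\F$, $\Sp$ and $\Sp_{/J}$. The canonical comparisons give a cospan $\Gamma A_0\to M\leftarrow b^*A_1$ over $\Gamma Z_0$. Let $R\to Z$ be the object of Lemma~\ref{lem:cospan}. For $W\to Z$, the space of sections of $Y$ over $W\times_ZX$ is the pullback of the section spaces in the three categories. By the lemma, this is $\Map_{/Z}(W,R)$. Thus $R=\Pi_{X/Z}Y$.

\emph{Universes.} Fix $n\geq-1$ and $\kappa$ with $J$ $\kappa$-small. Call $Y\to X$ \emph{small} if $Y_0\to X_0$ lies in $\M_{\kappa,n}$. Then $\Gamma Y_0\to\Gamma X_0$ is $(\kappa,n)$-small by Lemma~\ref{lem:gamma}. So is $Y_1\to X_1$, which has the same fibres because $J$ is connected. Let $U\in\F$ classify $\M_{\kappa,n}$, and let $U'\in\Sp$ be the space of $\kappa$-small $n$-types. The space of small families over $X$ is therefore
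\[
 \Map(X_0,U)\times_{\Map(\Gamma X_0,U')}\Map_{/J}(X_1,J\times U').
\]
This is the presheaf of the cospan $\Gamma U\to U'=b^*(J\times U')$, whose first map classifies the image under $\Gamma$ of the universal family. By Lemma~\ref{lem:cospan}, small families have a univalent classifier. For $n=-1$ it classifies all monos.

\emph{Closure.} Let $n\geq0$. The classes of small maps are directed and contain every map. Each contains the monos and is closed under composition and diagonals, since this holds in $\F$. Suppose that $Y\to X\to Z$ are small. Then $A_0\to Z_0$, $M\to\Gamma Z_0$ and $A_1\to Z_1$ are small. A map between spaces small over a common base is small, so $\Gamma A_0\to M$ is small. The functor $b_*$ preserves small maps, as it forms section spaces over the $\kappa$-small path spaces of $J$. Hence $R_1\to A_1$ is small, and so is $b^*R_1\to\Gamma Z_0$. It follows that $b^*R_1\to\Gamma A_0$ is small. By Lemma~\ref{lem:gamma} and~\eqref{eq:R}, $R_0\to A_0$ lies in $\M_{\kappa,n}$. So does the composite $R_0\to Z_0$.\qed
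\end{proof}

By (E2), the comparison functor of $\F[J]$ is $X\mapsto(X,J\times\Gamma X)$. It equips an object with the trivial action.

\section{Continuum many theories with a common core}\label{sec:theories}

Put $\A=N$ for $\Eff$ and $\Mod$, and $\A=N^N$ for $\RT(\mathcal K_2)$. This object is projective, and exponentiation by it is a regular functor on $\F$~\cite[\S\S5.2,\,9,\,10]{M}. For a prime $p$, let $V_p$ be the vector space of all functions $\Gamma\A\to C_p$. The maps $\A\to C_p$ in $\T$ form the subspace $V_p^0$ of recursive functions, or of continuous functions in the case of $\mathcal K_2$. In each case $V_p/V_p^0\neq0$. The models of Section~\ref{sec:amalgams} make this quotient visible internally.

\subsection{The components of a function type}

\begin{proposition}[Internal cohomology of $\A$]\label{prop:components}
Let $L$ be an admitted abelian group, let $m\geq2$, and put $J=K(L,m)$. In $\F[J]$,
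\[
 \tau_{\leq0}\bigl(K(C_p,m)^{\A}\bigr)\cong\nabla\Hom(L,V_p/V_p^0).
\]
\end{proposition}

\begin{proof}
Write $V=V_p$, $V^0=V_p^0$ and $G=\Omega J=K(L,m-1)$. Both $\A$ and $K(C_p,m)$ carry the trivial action. The three componentwise exponentials are
\[
 A_0=K(C_p^{\A},m),\qquad M=K(V,m),\qquad A_1=J\times K(V,m).
\]
The comparison $\Gamma A_0=K(V^0,m)\to M$ is induced by the inclusion. By~\eqref{eq:R},
\[
 b^*R_1\simeq K(V,m)\times_{K(V,m)^G}K(V^0,m)^G,
\]
where the first factor maps in as the constant functions. For an abelian group $W$, subtracting the value at the basepoint splits $K(W,m)^G$ as $K(W,m)\times\Map_*(G,K(W,m))$, naturally in $W$. The fibre of $K(V^0,m)\to K(V,m)$ is $K(V/V^0,m-1)$. Hence
\[
 b^*R_1\simeq K(V^0,m)\times\Map_*\bigl(G,K(V/V^0,m-1)\bigr)
 \simeq\Gamma A_0\times\Hom(L,V/V^0),
\]
and the map to $\Gamma A_0$ is the projection. It follows that $R_0\simeq A_0\times\nabla\Hom(L,V/V^0)$. The object $A_0$ is connected, and the projection to $\F$ commutes with truncation.\qed
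\end{proof}

\begin{theorem}[Continuum many theories]\label{thm:theories}
Let $\T$ be $\Eff$, $\RT(\mathcal K_2)$ or $\Mod$, and let $n\geq0$. For every set $\Sigma$ of primes there is a model $\E_\Sigma$ with core $\T$ and the following properties.
\begin{enumerate}
\item The comparison functor $\HH(\T)\to\E_\Sigma$ is an equivalence on $n$-types.
\item The terminal object is projective. In particular $H^k(\E_\Sigma;D)=\pi_0\Map(1,K(D,k))$ vanishes for every $k\geq1$ and every abelian zero-type $D$.
\item The type $K(C_p,n+3)^{\A}$ is connected if and only if $p\notin\Sigma$.
\end{enumerate}
The models $\E_\Sigma$ are pairwise inequivalent, and remain so after slicing over inhabited objects. If $\Sigma\neq\varnothing$, then $\E_\Sigma$ is not equivalent to $\HH(\T')_{/B}$ for any $\T'$ and any pro-context $B$.
\end{theorem}

\begin{proof}
Put $L=\bigoplus_{p\in\Sigma}C_p$ and $J=K(L,n+3)$. By Theorem~\ref{thm:amalgam}, the projection $\F[J]\to\F$ is an equivalence on $(n+1)$-types. The left exact functor $X\mapsto\Gamma X_0$ on $\F[J]$ is corepresented by a pro-context $Z$. Define
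\[
 \E_\Sigma=\F[J]_{/Z}.
\]
This is a model by Theorem~\ref{thm:construction}.

A map $Z\to C$ is a point $c\in\Gamma C_0$. Its image in $\Gamma\tau_{\leq n+1}C_0$ comes from a point $1\to\tau_{\leq n+1}C$ in $\F[J]$, by the equivalence on $(n+1)$-types. The fibre of $C$ over this point is $(n+1)$-connected, and $c$ lifts to it. So $Z$ is $(n+1)$-connected, and Theorem~\ref{thm:construction}(3) gives (1).

The space of global points of $Z\times_CY$ is the fibre of $\Gamma Y_0\to\Gamma C_0$ over $c$. Covers in $\E_\Sigma$ come from covers at a stage, and $\Gamma$ is regular. Thus $\Map(1,-)$ preserves covers. It then preserves connected objects, which proves (2).

The functor $\F[J]\to\E_\Sigma$ is regular, preserves exponentials, and is an equivalence on cores. So Proposition~\ref{prop:components} also holds in $\E_\Sigma$. Since $V_p/V_p^0$ is a nonzero vector space in characteristic $p$, the group $\Hom(L,V_p/V_p^0)$ vanishes exactly when $p\notin\Sigma$. This proves (3).

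The type in (3) is built from finite groups and the natural-number object of the core by delooping and exponentiation. Equivalences and pullback functors preserve these constructions. Pullback to an inhabited object also reflects connectedness. Hence $\Sigma$ can be read off from any inhabited slice. Finally, if $\E_\Sigma\simeq\HH(\T')_{/B}$, then its comparison functor preserves exponentials by Theorem~\ref{thm:recognition}. Each $K(C_p,n+3)^{\A}$ is connected in $\F$, so $\Sigma$ is empty.\qed
\end{proof}

Neither hypothesis can thus be dropped from the uniqueness assertion of Theorem~\ref{thm:effective}. Slices over nontrivial simply connected objects satisfy the ordinal axiom, and the models $\E_\Sigma$ have a projective terminal object.

\subsection{Choice for families of sets}

For the completions $\HH(\T_j)$, choice at a zero-type is determined by the core~\cite[\S5.2]{M}. For general models this fails already for families of sets.

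\begin{proposition}[Failure of countable choice]\label{prop:choice}
In $\F[K(C_2,2)]$ there are an inhabited object $Z$ and a zero-truncated cover $Y\cover Z\times\A$ such that $\Pi_{\A}Y\to Z$ is not a cover. In particular, countable choice for families of sets fails in a model with core $\Eff$.
\end{proposition}

\begin{proof}
Put $J=K(C_2,2)$. Let $Z_0=K(C_2,1)$ and let $Z_1$ be the basepoint $1\to J$. Both have underlying space $\Omega J$, so they define an inhabited object $Z$.

Let $Q$ be the cokernel of $C_2\to\nabla C_2$ in $\T$. Projectivity of $1$ and $\A$ gives $\Gamma Q=0$ and $\Gamma(Q^{\A})=V_2/V_2^0$. A nonzero element of the latter defines a homomorphism $C_2\to Q^{\A}$. Its delooping
\[
 h:Z_0\longrightarrow K(Q^{\A},1)\simeq K(Q,1)^{\A}
\]
has $\Gamma h$ injective on $\pi_1$. Let $Y_0\to Z_0\times\A$ be the $Q$-torsor classified by the transpose of $h$. Since $\Gamma Q=0$, the functor $\Gamma$ inverts this map. Taking $Y_1=(Z\times\A)_1$ thus gives a zero-truncated cover $Y\cover Z\times\A$.

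Put $W=\Pi_{\A}Y$. The torsor has a section over $W_0\times\A$, so $h$ is null on $W_0$. Hence $\Gamma W_0\to\Gamma Z_0$ is zero on fundamental groups at every basepoint. On the other hand, $W_1\to J$ factors through $Z_1$. The same map is therefore the projection $W_1\times\Omega J\to\Omega J$, which is surjective on fundamental groups. So $W_1$ is empty, and $W\to Z$ is not a cover.\qed
\end{proof}

\section{Conclusion}

Once pro-objects are allowed as contexts, completion and slicing produce exactly the models with local atlases. Each of these is determined by its core and its shape. In effective realizability this leads to a uniqueness theorem: Hyland's topos, the ordinal axiom and a projective terminal object together characterize the effective $\infty$-topos among bounded exact models.

Without the ordinal axiom, the $n$-types and the cohomology of a model do not determine even its internal theory. We have not classified the models that lack local atlases. Our examples of them use functions that no realizer tracks, and we have not constructed such examples over Krivine toposes.

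\end{document}
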